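\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\E}{\mathcal E}
\newcommand{\Ms}{\mathcal M_s}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A second-order expansion of the fractional mass\\ in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
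\maketitle

\begin{abstract}
\noindent We study the fractional $s$-mass of Caselli, Freguglia and Picenni for integer boundaries of codimension $k\ge2$ in $\R^n$. We bound it from below by the flat norm at any scale, with an error of the optimal order $1-s$, and we obtain its $\Gamma$-convergence to the area in every codimension. We then compute the next term of the $\Gamma$-expansion, which is a renormalized energy. No smoothness or nondegeneracy is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we find the first two terms of the $\Gamma$-expansion, as $s\to1^-$, of the fractional $s$-mass introduced in \cite{CFP24}. The main theorem of that paper gives the leading term for smooth surfaces of codimension two.

Let $2\le k\le n-1$ and $m:=n-k$. We denote by $\B$ the set of currents $\Sigma=\partial S$, where $S$ is an integer rectifiable $(m+1)$-current of finite mass in $\R^n$. The mass $\M(\Sigma)$ may be infinite. With $S$ varying in the same class, we set
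\[
\F(\Sigma):=\inf\{\M(S):\partial S=\Sigma\},\qquad
\F_r(\Sigma):=\inf_S\Big\{\M(\Sigma-\partial S)+\frac1r\,\M(S)\Big\}\quad(r>0).
\]
The flat norm at scale $r$, namely $\F_r$, is $1/r$-Lipschitz with respect to $\F$ and increases to $\M$ as $r\to0^+$. All $\Gamma$-limits below are taken in $(\B,\F)$.

For $s\in[1/2,1)$ and $u\colon\R^n\to\Sp^{k-1}$ we consider the normalized energy
\[
\E_s(u):=\frac{(1-s)^2}{\beta\omega}\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^k}{|x-y|^{n+k-1+s}}\,dx\,dy,
\]
where
\[
\omega:=\Hs^{k-1}(\Sp^{k-1}),\qquad \beta:=\int_{\Sp^{n-1}}(\theta_1^2+\dots+\theta_{k-1}^2)^{k/2}\,d\theta .
\]
A map with finite energy has a distributional Jacobian $\J u\in\B$ (see Lemma~\ref{l:fill}). We normalize Jacobians so that the vortex $u_\star(x',x''):=x''/|x''|$ on $\R^m\times\R^k$ gives the plane $\R^m\times\{0\}$ with multiplicity one. The normalized fractional mass is
\[
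\Ms(\Sigma):=\inf\{\E_s(u):\J u=\Sigma\}\in[0,+\infty].
\]
For $k=2$ we have $\beta\omega=2\pi\Hs^{n-1}(\Sp^{n-1})/n$, and $\beta\omega\Ms$ is the functional $(1-s)^2\M_s$ of \cite[Theorem~1.1]{CFP24}. For $k\ge3$ the energy is the one proposed in \cite[Section~5.2]{CFP24}. Remark~\ref{r:link} compares the Jacobian constraint with the linking constraint used there.

\subsection{Main results}

The first result is a form of the liminf inequality that holds for each fixed $s$.

\begin{teo}\label{t:sharp}
There exists $c=c(n)>0$ such that
\begin{equation}\label{sharp}
\Ms(\Sigma)\ge(cr)^{1-s}\,\F_r(\Sigma)\qquad\text{for all }\Sigma\in\B,\ r>0,\ s\in[1/2,1).
\end{equation}
\end{teo}

This is optimal up to the value of $c$ (Remark~\ref{r:W}). It is the main ingredient in the following theorem, which confirms the extension to higher codimension expected in \cite[Section~5.2]{CFP24}.

\begin{teo}\label{t:first}
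It holds that $\Gamma\text{-}\lim_{s\to1^-}\Ms=\M$. Moreover, if $\Ms(\Sigma_s)$ is bounded along a sequence $s\to1^-$, then a subsequence of $\Sigma_s$ converges, as currents, to an element of $\B$ with finite mass. The convergence holds in $\F$ if the supports lie in a fixed ball.
\end{teo}

To describe the second term, we say that $\Sigma\in\B$ is \emph{$r$-minimal} if $\F_r(\Sigma)=\M(\Sigma)$, that is, if $\M(\Sigma)\le\M(\Sigma+\partial S)+\M(S)/r$ for all $S$. Let $d_\Sigma:=\dist(\cdot,\spt\Sigma)$, and let $\mathfrak U(\Sigma)$ be the set of maps $u\in\bigcap_{q<k}W^{1,q}_{\rm loc}(\R^n;\Sp^{k-1})$ with $\J u=\Sigma$. For a $k\times n$ matrix $A$ and for $\ep>0$ we set
\[
f(A):=\frac1\beta\int_{\Sp^{n-1}}|A\theta|^k\,d\theta,\qquad
e_\ep(u)(x):=\frac1\beta\int_{\Sp^{n-1}}\frac{|u(x+\ep\theta)-u(x)|^k}{\ep^k}\,d\theta .
\]
Thus $f(A)=|A|^2$ when $k=2$. The \emph{renormalized energy} of an $r$-minimal $\Sigma$ is
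\begin{equation}\label{defW}
W(\Sigma):=\gamma\,\M(\Sigma)+\inf_{u\in\mathfrak U(\Sigma)}\mathcal W(u),\qquad
\mathcal W(u):=\lim_{\delta\to0^+}\bigg(\frac1\omega\int_{\{d_\Sigma>\delta\}}f(\nabla u)-\M(\Sigma)\log\frac1\delta\bigg),
\end{equation}
where, denoting by $B_R^k$ the ball in $\R^k$,
\[
\gamma:=\lim_{R\to+\infty}\bigg(\frac1\omega\int_{B_R^k}e_1(u_\star)\,dx''-\log R\bigg).
\]
The limit in \eqref{defW} always exists (Lemma~\ref{l:W}). For $k=2$ we compute $\gamma$ in the Appendix. Our main result is the following.

\begin{teo}\label{t:second}
For every $r>0$ and every $\Sigma\in\B$ it holds that
\[
\Gamma\text{-}\lim_{s\to1^-}\frac{\Ms-\F_r}{1-s}\,(\Sigma)=
\begin{cases}W(\Sigma)&\text{if $\Sigma$ is $r$-minimal},\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{teo}

It follows from Theorem~\ref{t:first} and the next two estimates.

\begin{prop}[Lower bound]\label{p:low}
Let $\Sigma$ be $r$-minimal, and let $u_s$ be maps with $\E_s(u_s)<+\infty$ and $\F(\J u_s-\Sigma)\to0$. Then
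\[
\liminf_{s\to1^-}\frac{\E_s(u_s)-\F_r(\J u_s)}{1-s}\ge W(\Sigma).
\]
\end{prop}

\begin{prop}[Upper bound]\label{p:up}
Let $\Sigma$ be $r$-minimal. Then
\[
\limsup_{s\to1^-}\frac{\Ms(\Sigma)-\M(\Sigma)}{1-s}\le W(\Sigma).
\]
\end{prop}

Subtracting $\F_r$ gives a single statement that contains the development by $\Gamma$-convergence, in the sense of \cite{AB}, of every Lipschitz perturbation of $\Ms$.

\begin{cor}\label{c:dev}
Let $\Phi\colon\B\to\R$ be Lipschitz with respect to $\F$, with $m_0:=\inf(\M+\Phi)>-\infty$. Then the minimizers of $\M+\Phi$ are $r$-minimal for some $r>0$, and
\[
\Gamma\text{-}\lim_{s\to1^-}\frac{\Ms+\Phi-m_0}{1-s}\,(\Sigma)=
\begin{cases}W(\Sigma)&\text{if $\Sigma$ minimizes }\M+\Phi,\\ +\infty&\text{otherwise.}\end{cases}
\]
In particular, every $\F$-limit of minimizers of $\Ms+\Phi$ minimizes $W$ among the minimizers of $\M+\Phi$.
\end{cor}

\begin{rem}\label{r:W}
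An $r$-minimal current may be singular. On the other hand, every closed oriented $C^2$ surface with multiplicities is $r$-minimal for some $r$. To see this, extend its orientation to a compactly supported $C^1$ form $\alpha$ with $|\alpha|\le1$, and take $r=1/\|d\alpha\|_\infty$.

We shall see that $W(\Sigma)=+\infty$ unless $\Sigma$ has unit multiplicity (Lemma~\ref{l:W}), and that $W$ is finite on regular level sets of smooth maps that are constant near infinity (Lemma~\ref{l:level}). Applying Proposition~\ref{p:up} to such a level set shows that \eqref{sharp} fails, for all $s$ close to $1$, if $c$ is too large.
\end{rem}

\begin{rem}\label{r:link}
In \cite{CFP24} the surface $\Sigma=\sum d_i\Sigma_i$ is smooth, and the maps are required to link with it, or to be limits of maps that do. For $k=2$ the two definitions are equivalent by \cite{CFP26}. For any $k$, the Jacobian of a linking map is $\sum d_i'\Sigma_i$, where $d_i'$ is the degree on small normal spheres. Testing the linking condition on these spheres and on their connected sums gives $\J u=\pm\Sigma$. This passes to limits by \cite{BN}, and a reflection of the target fixes the sign. Hence our lower bounds apply to the linking definition. The recovery sequence in Theorem~\ref{t:first} consists of regular level sets and of smooth maps linking with them, so that theorem also holds in the setting of \cite[Section~5.2]{CFP24}.
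\end{rem}

\subsection{Motivation and related works}

Serra \cite{Serra} proposed to extend the fractional perimeter to higher codimension by minimizing a fractional energy among sphere-valued maps with a prescribed singular set. For $k\ge3$ his energy is quadratic and differs from the one considered here. For $k=2$, Caselli, Freguglia and Picenni proved $\Gamma$-convergence on smooth surfaces in \cite{CFP24}. In \cite{CFP26} they added equi-coercivity, general boundaries and closed ambient manifolds. Thus the case $k=2$ of Theorem~\ref{t:first} is theirs. These results give no rate of convergence. The same is true of the $\Gamma$-convergence theorems for the Ginzburg--Landau energy \cite{ABO05} and for the $p$-energy \cite{CFP25,CLOO}.

Renormalized energies of point singularities go back to \cite{BBH}. In codimension two, Badran \cite{Badran} obtained second-order expansions of several energies, including the fractional one, for a \emph{fixed} embedded $C^{1,1}$ singular set. This is the closest predecessor of Proposition~\ref{p:up}. A pointwise expansion does not control minimizers, whose singular sets vary with $s$ and may be irregular at small scales. This control is what Theorem~\ref{t:sharp} and Proposition~\ref{p:low} provide, and to our knowledge they are new even for $k=2$. For one-dimensional Ginzburg--Landau vortices, refined lower bounds were proved in \cite{Sandier,CJ,Roman}. For second-order asymptotics of the fractional perimeter see \cite{CN}.

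Our proof uses neither lattices nor ball constructions. As in \cite{ABL}, we regard the level sets of a map as currents that span its singular set $\Sigma$. As in the duality between modulus and capacity (see \cite{FH}), we look for a weight with small $L^k$ norm and large integral on every such current. For a plane the best weight is $1/d_\Sigma$. In general we replace $\Sigma$, at each scale, by the minimizer for a flat norm at a somewhat larger scale. Flat norms with a scale appear in \cite{MV}, and multiscale approximations by minimizing cycles in \cite{Young}. These minimizers have bounded mean curvature, so an inequality of Heintze--Karcher type \cite{HK} bounds the volume of their tubes with the sharp constant. The errors made in passing from one scale to the next form a telescopic sum.

\subsection{Future directions}

We work only in $\R^n$ and do not treat ambient manifolds. Two further questions are left open.
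\begin{itemize}
\item[\textit{(Q1)}] Which singular $r$-minimal currents of unit multiplicity have $W<+\infty$?
\item[\textit{(Q2)}] If $W=+\infty$ on all minimizers of $\M+\Phi$, what is the exact order of $\inf(\Ms+\Phi)-m_0$?
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{s:def} contains the preliminaries, including the estimates on tubes. In Section~\ref{s:tools} we mollify the maps, construct the weight and prove a rigidity lemma. The main results are proved in Section~\ref{s:proof}.

\section{Definitions and notations}\label{s:def}

We write $a:=1-s$. The constants $C,c>0$ depend only on $n$ and on their subscripts. Constants implicit in $O(\cdot)$ may also depend on the data fixed in the argument at hand. Rectifiable currents have integer multiplicity, and we refer to \cite{Federer,Simon} for their standard theory. We set $d_T\equiv+\infty$ if $T=0$.

\subsection{Energy densities and Jacobians}

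The function $f^{1/k}$ is a norm. If $A$ has rank at most $k-1$, with singular values $\sigma_1,\dots,\sigma_{k-1},0$, we set $\Lambda(A):=\sigma_1\cdots\sigma_{k-1}$. Then $f(A)=\beta^{-1}\int(\sum\sigma_i^2\theta_i^2)^{k/2}d\theta$ is a convex symmetric function of $(\sigma_i^2)$, and therefore
\begin{equation}\label{amgm}
f(A)\ge\Big(\frac1{k-1}\sum\sigma_i^2\Big)^{k/2}\ge\Lambda(A)^{\frac k{k-1}} .
\end{equation}
Equality holds throughout only if $\sigma_1=\dots=\sigma_{k-1}$. For $e,g\ge0$, the deficit in Young's inequality is
\[
Y(e,g):=e-\frac k{k-1}\,e^{\frac{k-1}k}g+\frac1{k-1}\,g^k\ge0 .
\]
It vanishes only if $e=g^k$. By homogeneity, for every $\eta\in(0,1)$,
\begin{equation}\label{young}
e^{1/k}\le(1+\eta)g+C_\eta Y(e,g)^{1/k},\qquad (1-\eta)e\le Y(e,g)+C_\eta g^k .
\end{equation}

In polar coordinates the energy reads
\begin{equation}\label{polar}
\E_s(u)=\frac{a^2}\omega\int_0^\infty\ep^{a-1}\int_{\R^n}e_\ep(u)\,dx\,d\ep .
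\end{equation}
The function $e_\lambda(u_\star)$ is bounded, depends only on $|x''|$, and is continuous for $x''\ne0$. Since $f(\nabla u_\star)=|x''|^{-k}$, Taylor's formula gives $e_1(u_\star)=|x''|^{-k}+O(|x''|^{-k-1})$ at infinity. So $\gamma$ is well defined and, by scaling,
\begin{equation}\label{core}
\bigg|\frac1\omega\int_{B^k_R}e_\lambda(u_\star)\,dx''-\log\frac R\lambda-\gamma\bigg|\le C\frac\lambda R\qquad\text{for }R\ge\lambda>0 .
\end{equation}

For bounded $v\in W^{1,k-1}_{\rm loc}(\R^n;\R^k)$, the current $\J v$ is $k/\omega$ times the current $\star Jv$ of \cite{ABO03}. We use the following standard facts (see \cite[Section~3]{ABO03}).
\begin{itemize}
\item[(J1)] If $|v_h|\le1$ and $v_h\rightharpoonup v$ in $W^{1,q}_{\rm loc}$ for some $q>k-1$, then $\J v_h\to\J v$ as currents.
\item[(J2)] If $|u|=1$, then $\J u=0$ on open sets where $u\in W^{1,k}$. If $u$ is also continuous outside an $m$-plane, then $\J u$ is this plane multiplied by the degree of $u$ on the normal spheres.
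\item[(J3)] If $|u|=1$, then almost every level set of $u$ carries a locally rectifiable current $N_y$ with $\partial N_y=\J u$, and $\int_{\Sp^{k-1}}\|N_y\|\,dy=\Lambda(\nabla u)\,dx$.
\end{itemize}

\subsection{Almost minimal currents and their tubes}

By the compactness theorem for integral currents, the infimum defining $\F_r(\Sigma)$ is attained. If $\Sigma=T+\partial S$ is an optimal decomposition, then $T$ is $r$-minimal.

Let $T$ be $r$-minimal and $E:=\spt T$. Comparing $T$ with its images under flows shows that its varifold has generalized mean curvature $H$ with $|H|\le1/r$. By the monotonicity formula, $\Hs^m\res E\le\|T\|$ and
\begin{equation}\label{dens}
\|T\|(B_\rho(x))\ge c\rho^m\qquad\text{for }x\in E,\ \rho\le r .
\end{equation}
In particular $E$ is compact. We need two deeper facts about integral varifolds with bounded mean curvature.
\begin{itemize}
\item (Menne \cite[Theorem~4.8]{Menne}.) Up to an $\Hs^m$-null set, $E$ is covered by countably many $C^2$ submanifolds $\Gamma_j$ of dimension $m$, and $H$ equals the mean curvature of $\Gamma_j$ almost everywhere on $E\cap\Gamma_j$.
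\item (Santilli \cite[Theorem~1.3]{Santilli}.) If $Z\subset E$ is $\Hs^m$-null, then the set of pairs $(x,\theta)\in Z\times\Sp^{n-1}$ such that $d_T(x+t\theta)=t$ for some $t>0$ is $\Hs^{n-1}$-null.
\end{itemize}
Let $\pi$ be the nearest point projection onto $E$, which is defined almost everywhere. The second fact implies that $|\pi^{-1}(Z)|=0$ for every such $Z$.

\begin{lemma}[Volume of tubes]\label{l:tube}
Let $T\neq0$ be $r$-minimal. For all nonnegative Borel functions $\Psi$ and $\psi$,
\begin{align}
\int_{\R^n}\Psi(\pi(z),z-\pi(z))\,dz&\le\int_E\int_{\{y\perp T_xE\,:\,d_T(x+y)=|y|\}}\Psi(x,y)\,e^{-H(x)\cdot y}\,dy\,d\Hs^m(x),\label{HK1}\\
\int_{\{d_T<r\}}\psi(\pi(z),d_T(z))\,dz&\le\omega\int_E\int_0^r\psi(x,t)\Big(1+\frac{t^2}{r^2}\Big)t^{k-1}\,dt\,d\Hs^m(x).\label{HK2}
\end{align}
\end{lemma}

\begin{proof}
Choose disjoint Borel sets $E_j\subset E\cap\Gamma_j$ that cover almost all of $E$. We may assume that at each point of $E_j$ the set $E$ has density one in $\Gamma_j$, and that the tangent planes and mean curvatures of $E$ and $\Gamma_j$ agree there. For almost every $z$ we have $\pi(z)\in\bigcup E_j$.

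Let $x\in E_j$ and $d_T(x+y)=|y|$. The $C^2$ function $|x+y-\cdot|^2/2$ on $\Gamma_j$, restricted to a set of density one at $x$, has a minimum at $x$. Hence $y\perp T_x\Gamma_j$ and $\mathrm{Id}-y\cdot\mathrm{II}_x\ge0$, where $\mathrm{II}$ is the second fundamental form. At such a point, the Jacobian of the map $(x,y)\mapsto x+y$ on the normal bundle is $\det(\mathrm{Id}-y\cdot\mathrm{II}_x)\le e^{-H(x)\cdot y}$. The area formula gives \eqref{HK1}. For \eqref{HK2}, integrate over all normal $y$, pair $y$ with $-y$, and use $\cosh t\le1+t^2$ for $|t|\le1$.
\end{proof}

\begin{lemma}[Comparison of tubes]\label{l:comp}
Let $T,T'\in\B$ have finite mass, let $T$ be $r$-minimal and let $\rho\le r$. Then
\[
|\{d_T<\rho\le d_{T'}\}|\le C\rho^{k-1}\,\F(T-T').
\]
\end{lemma}

\begin{proof}
Let $T-T'=\partial S$. For almost every $t>0$, the current $T-\partial(S\res\{d_{T'}>t\})$ is the sum of $T\res\{d_{T'}\le t\}$ and of the slice $\langle S,d_{T'},t\rangle$, which is zero if $T'=0$. By minimality,
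\[
\|T\|(\{d_{T'}>t\})\le\M(\langle S,d_{T'},t\rangle)+\M(S)/r .
\]
Integrating over $t\in(0,\rho)$ we find $\int\min\{d_{T'},\rho\}\,d\|T\|\le2\M(S)$. Almost every $z$ in the set to be estimated satisfies $\rho-d_{T'}(\pi(z))\le d_T(z)<\rho$, so \eqref{HK2} concludes the proof.
\end{proof}

\begin{lemma}[Slicing]\label{l:slice}
Let $\Sigma=T+\partial S$, where $T$ is an integral cycle with compact support and $S$ is rectifiable with finite mass. Let $N$ be locally rectifiable with $\partial N=\Sigma$. Then, for $R>0$ and $0<\rho'<\rho$,
\[
\F_R(\Sigma)\log\frac\rho{\rho'}\le\int_{\{\rho'<d_T<\rho\}}\frac{d\|N-S\|}{d_T}+\frac1R\int_{\rho'}^\rho\Big(\|N\|(\{d_T<t\})+\M(S)\Big)\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Since $\partial(N-S)=T$, for almost every $t>0$ we have
\[
\Sigma=-\langle N-S,d_T,t\rangle+\partial\big(N\res\{d_T<t\}+S\res\{d_T\ge t\}\big).
\]
We use this decomposition to bound $\F_R(\Sigma)$, and integrate with respect to $dt/t$.
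\end{proof}

\subsection{The renormalized energy}

\begin{lemma}\label{l:W}
Let $\Sigma$ be $r$-minimal, $d:=d_\Sigma$, $M:=\M(\Sigma)$ and $u\in\mathfrak U(\Sigma)$. Then $\mathcal W(u)$ exists in $(-\infty,+\infty]$. If it is finite, then $\Sigma$ has unit multiplicity and, for every $K>1$, as $\ep\to0^+$,
\begin{equation}\label{Wfin}
\int_{\{d<\ep\}}Y(f(\nabla u),1/d)\to0,\qquad \int_{\{\ep/K<d<K\ep\}}d^{-k}\to2\omega M\log K .
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\delta)$ be the expression under the limit in \eqref{defW}. We may assume that it is finite for every $\delta$, since otherwise the limit is $+\infty$. Let $\delta'<\delta\le r$ and $V:=\{\delta'<d<\delta\}$. Since $\nabla u\in L^{k-1/2}_{\rm loc}$ and $|\{d<t\}|=O(t^k)$, H\"older's inequality gives $\int_{\{d<t\}}\Lambda(\nabla u)=O(\sqrt t)$. We apply Lemma~\ref{l:slice}, with $S=0$ and $R=r$, to the currents in (J3). Using \eqref{amgm} we get
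\[
\frac1\omega\int_V\frac{f(\nabla u)^{(k-1)/k}}{d}\ge M\log\frac\delta{\delta'}-O(\sqrt\delta).
\]
By the definition of $Y$, this implies
\[
w(\delta')-w(\delta)\ge\frac1\omega\int_VY(f(\nabla u),1/d)+\frac1{k-1}\Big[M\log\frac\delta{\delta'}-\frac1\omega\int_Vd^{-k}\Big]-O(\sqrt\delta).
\]
By \eqref{HK2}, the bracket is at least $(M-\Hs^m(\spt\Sigma))\log(\delta/\delta')-O(\delta^2)$. Hence $w(\delta')\ge w(\delta)-O(\sqrt\delta)$, and the limit exists. If it is finite, then $M=\Hs^m(\spt\Sigma)$, and both the integral of $Y$ and the bracket tend to zero with $\delta$, uniformly in $\delta'$.
\end{proof}

\section{Mollified maps and multiscale weights}\label{s:tools}

\subsection{Mollification}

In this subsection $u\colon\R^n\to\Sp^{k-1}$ satisfies $\E_s(u)<+\infty$. We fix a smooth, radial, nonincreasing mollifier $\phi$ supported in $B_1$, and we set $v_\ep:=u*\phi_\ep$ and
\[
\zeta_\ep(x):=\Big(\fint_{B_\ep(x)}|u(y)-u(x)|^2dy\Big)^{1/2},\qquad
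p(\ep):=\ep^{-k}\int_{\R^n}\zeta_\ep^{k+2},\qquad P(\ep):=p(\ep)+\frac1\ep\int_0^\ep p .
\]
We have $\zeta_\ep\le2$ and $1-|v_\ep(x)|\le1-v_\ep(x)\cdot u(x)=\frac12\int|u(y)-u(x)|^2\phi_\ep(x-y)\,dy$. Therefore
\begin{equation}\label{point}
|u-v_\ep|+\ep|\nabla v_\ep|+\ep|\partial_\ep v_\ep|\le C\zeta_\ep,\qquad 1-|v_\ep|\le C\zeta_\ep^2,
\end{equation}
and Jensen's inequality gives the crude bound
\begin{equation}\label{crude}
\int_{\R^n}\zeta_\ep^k\le Ca^{-2}\ep^{k-a}\,\E_s(u).
\end{equation}
With the exponent $k+2$ one gains a factor $a$. The proof uses uniform convexity in the same way as the sharp Marchaud inequality \cite{Ditzian}.

\begin{lemma}\label{l:P}
It holds that $a\int_0^\infty P(\ep)\,\ep^{a-1}d\ep\le C\E_s(u)$.
\end{lemma}

\begin{proof}
Let $w_+:=u(x+h)-u(x)$, $w_-:=u(x)-u(x-h)$ and $\sigma:=(|w_+|^2+|w_-|^2)/2$. Since $|u|=1$, we have $(w_+-w_-)\cdot u(x)=-\sigma$. Hence $|w_+-w_-|\ge\sigma$, and so $|w_++w_-|^2/4\le\sigma-\sigma^2/4$. It follows that
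\[
\frac{|w_+|^k+|w_-|^k}2-\Big|\frac{w_++w_-}2\Big|^k\ge\sigma^{k/2}-\sigma^{k/2-1}\Big(\sigma-\frac{\sigma^2}4\Big)\ge c|w_+|^{k+2}.
\]
We integrate against $|h|^{a-n-k}\,dx\,dh$ and rescale $h$ in the term with $w_++w_-$. This gives
\[
c\iint\frac{|w_+|^{k+2}}{|h|^{n+k-a}}\le(1-2^{-a})\iint\frac{|w_+|^k}{|h|^{n+k-a}}\le\frac Ca\,\E_s(u).
\]
By Jensen's inequality and Fubini's theorem, the left-hand side controls $\int p(\ep)\ep^{a-1}d\ep$. Finally, $\int P(\ep)\ep^{a-1}d\ep=(1+1/s)\int p(\ep)\ep^{a-1}d\ep$.
\end{proof}

We now describe $\J u$ through the level sets of an extension of $u$, an idea used in \cite{BBM}.

\begin{lemma}\label{l:fill}
The limit $\J u:=\lim_{\ep\to0}\J v_\ep$ exists and belongs to $\B$. For every $\ep>0$ the following hold.
\begin{itemize}
\item[(i)] $\F_\ep(\J u)\le CP(\ep)$.
\item[(ii)] $\J v_\ep-\J u=\partial Q$ for a real current $Q$ with $\M(Q)\le Ca^{-2}\ep^{1-a}\E_s(u)$.
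\item[(iii)] For every bounded Borel function $G\ge0$,
\[
\omega\inf_N\int G\,d\|N\|\le\int f(\nabla v_\ep)^{\frac{k-1}k}G+C\ep^{1-k}\int\zeta_\ep^{k+1}G+C\ep P(\ep)\sup G,
\]
where $N$ ranges over the locally rectifiable currents with $\partial N=\J u$.
\end{itemize}
\end{lemma}

By the continuity theorem of \cite{BN}, this limit is the usual distributional Jacobian.

\begin{proof}
By \eqref{point} we have $|\{|v_t|\le3/4\}|\le Ct^kp(t)<+\infty$. As $v_t$ is Lipschitz, the set $\{|v_t|\le1/2\}$ is compact. For almost every $y\in B^k_{1/2}$, let $T_{\ep,y}$ be the cycle carried by $\{v_\ep=y\}$. Let $S_{\ep,y}$ be the projection to $\R^n$ of the current carried by the manifold $\{(x,t):0<t<\ep,\ v_t(x)=y\}$. By the coarea formula and \eqref{point},
\begin{equation}\label{levels}
\int_{B^k_{1/2}}\M(T_{\ep,y})\,dy\le Cp(\ep),\qquad
\int_{B^k_{1/2}}\M(S_{\ep,y})\,dy\le C\int_0^\ep p\le Ca^{-2}\ep^{1-a}\E_s(u),
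\end{equation}
where the last step uses \eqref{crude}. With suitable orientations, Stokes' theorem shows that $\Sigma_y:=T_{\ep,y}+\partial S_{\ep,y}\in\B$ does not depend on $\ep$, up to null sets of $y$.

Let $\chi\in C_c^\infty(B^k_{1/2})$ have integral one. On the closed unit ball of $\R^k$ there is a smooth $(k-1)$-form $\alpha$ that vanishes at the points of $\Sp^{k-1}$ and satisfies $d\alpha=(k/\omega-\chi)\,dy$. Indeed, the radial primitive works for radial $\chi$, and the difference of two choices of $\chi\,dy$ has a compactly supported primitive. The current $\J v_\ep-\int\chi(y)T_{\ep,y}\,dy$ is represented by the form $d(v_\ep^*\alpha)$, and
\[
\int|v_\ep^*\alpha|\le C_\chi\int(1-|v_\ep|)|\nabla v_\ep|^{k-1}\le C_\chi a^{-2}\ep^{1-a}\E_s(u).
\]
Together with \eqref{levels}, this shows that $\J v_\ep\to\int\chi(y)\Sigma_y\,dy$. Since $\chi$ is arbitrary, $\J u$ exists and
\begin{equation}\label{decomp}
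\J u=T_{\ep,y}+\partial S_{\ep,y}\qquad\text{for almost every }y\in B^k_{1/2}.
\end{equation}
The estimates above now give (i) and (ii).

For (iii), let $1/4<|y|<1/2$. For almost every such $y$, the set $\{v_\ep\in[1,+\infty)y\}$ is an oriented manifold with boundary $T_{\ep,y}$. Adding $S_{\ep,y}$ to it gives an admissible $N$. We average over $y$ and apply the coarea formula to $\hat v:=v_\ep/|v_\ep|$, obtaining
\[
\omega\inf_N\int G\,d\|N\|\le\int_{\{|v_\ep|>1/4\}}\Lambda(\nabla\hat v)\,G+C\ep P(\ep)\sup G .
\]
The matrix $|v_\ep|\nabla\hat v$ is $\nabla v_\ep$ followed by an orthogonal projection. So \eqref{amgm} gives $|v_\ep|^{k-1}\Lambda(\nabla\hat v)\le f(\nabla v_\ep)^{(k-1)/k}$. On $\{|v_\ep|>1/4\}$, the remainder $(1-|v_\ep|^{k-1})\Lambda(\nabla\hat v)$ is at most $C\ep^{1-k}\zeta_\ep^{k+1}$ by \eqref{point}.
\end{proof}

Next we compare $f(\nabla v_\ep)$ with difference quotients. For $\theta\in\Sp^{n-1}$ let $z^*:=z-2(z\cdot\theta)\theta$. Let $\nu_\theta$ be the measure $-2(z\cdot\theta)\partial_\theta\phi(z)\,dz$ on $\{z\cdot\theta>0\}$, which is a probability measure. The law $\nu$ of $2z\cdot\theta$ under $\nu_\theta$ does not depend on $\theta$ and has a bounded density on $(0,2)$. We set $\mu:=\int\log\lambda\,d\nu(\lambda)$. Since $\partial_\theta\phi$ is odd under $z\mapsto z^*$,
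\[
\partial_\theta v_\ep(x)=\int\frac{u(x+\ep z)-u(x+\ep z^*)}{2\ep\,z\cdot\theta}\,d\nu_\theta(z).
\]
By Jensen's inequality,
\begin{equation}\label{bar1}
f(\nabla v_\ep)(x)\le\bar e_\ep(x):=\frac1\beta\int_{\Sp^{n-1}}\int\Big|\frac{u(x+\ep z)-u(x+\ep z^*)}{2\ep\,z\cdot\theta}\Big|^kd\nu_\theta(z)\,d\theta .
\end{equation}
The change of variable $x\mapsto x+\ep z^*$ shows that, for every current $T$ and every $\rho>\ep$,
\begin{equation}\label{bar2}
\int_{\{d_T<\rho\}}\bar e_\ep\ge\int_0^2\int_{\{d_T<\rho-\ep\}}e_{\lambda\ep}(u)\,dx\,d\nu(\lambda).
\end{equation}
On the whole space the corresponding relation is an equality. Hence \eqref{polar} gives
\begin{equation}\label{bar3}
\frac{a^2}\omega\int_0^\infty\ep^{a-1}\int_{\R^n}\bar e_\ep\,dx\,d\ep=\E_s(u)\int\lambda^{-a}d\nu(\lambda)\le(1-a\mu+Ca^2)\,\E_s(u).
\end{equation}

\subsection{Construction of the weight}\label{ss:weight}

Fix $\Sigma\in\B$ and an integer $\ell\ge1$, and let $\kappa:=2^{-\ell}$. We set $\rho_i:=2^{-i}$ and $M_i:=\F_{\rho_i}(\Sigma)$. Let $\xi_i:=M_i-\F_1(\Sigma)$ for $i\ge0$ and $\xi_i:=0$ for $i<0$. This sequence is nondecreasing. For $i\ge1$ we define
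\[
\Delta_i:=\xi_i-\xi_{i-4\ell},\qquad b_i:=(\kappa^2+i\rho_i)M_i+\frac\ell\kappa\,\Delta_i,\qquad
r_i:=\min\Big\{\frac12,\frac{\rho_i}\kappa\Big\},\qquad R_i:=\min\Big\{1,\frac{\rho_i}{\kappa^2}\Big\},
\]
so that $\rho_i\le r_i\le R_i/2$. The number $b_i$ will bound all the errors made at scale $\rho_i$.

Let $\Sigma=T_i+\partial S_i$ be optimal for $\F_{r_i}(\Sigma)$. If $j\ge1$ and $i-2\ell\le j\le i$, then both $\F_{r_j}(\Sigma)$ and $\F_{R_j}(\Sigma)$ lie in $[M_i-\Delta_i,M_i]$. Moreover $\F_{R_j}(\Sigma)\le\F_{r_j}(\Sigma)-\M(S_j)/(2r_j)$. For such $j$ we deduce that
\begin{equation}\label{Si}
\M(S_j)\le2r_j\Delta_i\le\frac{2\rho_j\Delta_i}\kappa,\qquad M_i-3\Delta_i\le\M(T_i)\le M_i .
\end{equation}
We write $d_i:=d_{T_i}$, $U_i:=\{d_i<\rho_i\}$, $V_i:=\{\rho_{i+1}\le d_i<\rho_i\}$, and
\[
g_i:=\frac{\one_{V_i}}{d_i}+\frac{\one_{U_i}}{R_i},\qquad D_i:=\Big(\omega M_i\log2-\int_{V_i}d_i^{-k}\Big)_+ .
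\]
By \eqref{HK2} we have $|U_i|\le C\rho_i^kM_i$. Hence
\begin{equation}\label{gi}
\sum_{j=1}^ig_j\le\frac6{\rho_i},\qquad\|g_i\|_{L^q}\le C\rho_i^{k/q-1}M_i^{1/q}\quad\text{for every }q\ge1 .
\end{equation}

\begin{lemma}\label{l:weight}
Let $1\le i_0\le I$ and $G:=\sum_{i=i_0}^Ig_i$. For every locally rectifiable $N$ with $\partial N=\Sigma$,
\begin{gather}
\int G\,d\|N\|\ge\sum_{i=i_0}^I(M_i\log2-Cb_i),\qquad
\int_{\R^n}G^k\le\sum_{i=i_0}^I(\omega M_i\log2-D_i+Cb_i),\label{G1}\\
\int_{\{d_I<\rho_{I+1}\}}G^k\le Cb_I .\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{l:slice} gives $\int g_i\,d\|N\|\ge\F_{R_i}(\Sigma)\log2-3\M(S_i)/\rho_i$. By \eqref{Si}, this proves the first inequality.

Both $\rho_i/R_i$ and $(\rho_i/r_i)^2$ are at most $2(\kappa^2+\rho_i)$. Thus \eqref{HK2} yields
\begin{equation}\label{diag}
\int g_i^k\le\int_{V_i}d_i^{-k}+C\frac{\rho_i}{R_i}M_i\le\omega M_i\log2-D_i+Cb_i .
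\end{equation}
We claim that different scales interact weakly, in the sense that
\begin{equation}\label{off}
\rho_i^{1-k}\sum_{1\le j<i}\int_{U_i}g_j\le Cb_i .
\end{equation}
The terms $\one_{U_j}/R_j$ contribute at most $C\rho_iM_i\sum_{j<i}(1+\kappa^2/\rho_j)\le Cb_i$. The terms $\one_{V_j}/d_j$ with $j<i-2\ell$ contribute at most $C\rho_iM_i\sum_{j<i-2\ell}\rho_j^{-1}\le C\kappa^2M_i$. For each of the remaining indices, which are at most $2\ell$, Lemma~\ref{l:comp} and \eqref{Si} give
\[
|U_i\cap V_j|\le|\{d_i<\rho_i\le d_j\}|\le C\rho_i^{k-1}\big(\M(S_i)+\M(S_j)\big)\le C\rho_i^{k-1}\rho_j\,\frac{\Delta_i}\kappa .
\]
So each of them contributes at most $C\Delta_i/\kappa$, and \eqref{off} follows.

Let $G_i:=\sum_{j=i_0}^ig_j$. By \eqref{gi} we have $G_i^k-G_{i-1}^k\le g_i^k+C\rho_i^{1-k}\one_{U_i}G_{i-1}$. Summing over $i$ and using \eqref{diag} and \eqref{off}, we obtain the second inequality in \eqref{G1}. On $\{d_I<\rho_{I+1}\}$ we have $G^k\le C\rho_I^{1-k}(G_{I-1}+1/R_I)$, so \eqref{G2} also follows from \eqref{off}.
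\end{proof}

\subsection{Rigidity of the vortex}

The next lemma identifies the energy of the core, both in the lower and in the upper bound. It says that a map with no more gradient than a vortex, around a current whose tubes have maximal volume, is close to a vortex at most points.

\begin{lemma}\label{l:rig}
Let $q:=k-1/2$. Let $T_h$ be $r_h$-minimal, with $\M(T_h)\to M\in(0,+\infty)$, let $d_h:=d_{T_h}$, and let $\ep_h/r_h\to0$. Let $u_h\colon\R^n\to\Sp^{k-1}$ be measurable, and let $v_h\in W^{1,q}_{\rm loc}(\R^n;\R^k)$ satisfy $|v_h|\le1$. Assume that, for every $K>1$,
\begin{itemize}
\item[(a)] $\int|u_h-v_h|^k=o(\ep_h^k)$, and $\J v_h-T_h=\partial Q_h$ for real currents with $\M(Q_h)=o(\ep_h)$;
\item[(b)] $\liminf_h\int_{\{\ep_h/K<d_h<K\ep_h\}}d_h^{-k}\ge2\omega M\log K$;
\item[(c)] $\int_{\{d_h<K\ep_h\}}\big(f(\nabla v_h)^{1/k}-1/d_h\big)_+^q=o(\ep_h^{k-q})$.
\end{itemize}
Then, for all $R,\lambda>0$,
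\[
\int_{\{d_h<R\ep_h\}}e_{\lambda\ep_h}(u_h)\to M\int_{B^k_R}e_\lambda(u_\star)\,dx''.
\]
\end{lemma}

\begin{proof}
We dilate everything by $1/\ep_h$, without changing notation, and set $\sigma_h:=\ep_h^m$. Now $r_h\to+\infty$ and $\sigma_h\M(T_h)\to M$. By (a) and (c), the measures
\[
\tau_h:=\|Q_h\|+\Big(|u_h-v_h|^k+\big(f(\nabla v_h)^{1/k}-1/d_h\big)_+^q\Big)dx
\]
satisfy $\sigma_h\tau_h(\{d_h<K\})\to0$ for every $K$. By \eqref{HK2}, the image of $\sigma_h\,dx$ under $d_h$ has density at most $(1+o(1))\omega Mt^{k-1}$ on bounded intervals. By (b), this density therefore converges to $\omega Mt^{k-1}$ in $L^1_{\rm loc}([0,+\infty))$. Writing $e_\lambda(u_\star)=\mathfrak e(|x''|)$, it is then enough to prove that
\begin{equation}\label{goal}
\sigma_h\int_{\{d_h<R\}}\Theta_h\to0,\qquad\text{where }\Theta_h:=|e_\lambda(u_h)-\mathfrak e(d_h)|\le C\lambda^{-k}.
\end{equation}

\emph{Step 1: most points are flat.} Let $E_h:=\spt T_h$, with projection $\pi_h$. For an integer $K\ge1$, let $E_{h,K}$ be the set of $x\in E_h$ such that $E_h\cap B_K(x)$ is not contained in the closed $1/K$-neighborhood of any $m$-plane through $x$. For almost every such $x$ there is $z\in E_h\cap B_K(x)$ such that the component of $z-x$ normal to $T_xE_h$ is longer than $1/K$. If $y\cdot(z-x)>K^2/2$, then $d_h(x+y)<|y|$. This happens for a fixed fraction of the normal vectors with $|y|<K^3$. So \eqref{HK1} gives
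\[
\sigma_h|\{d_h<K^3\}|\le(1+o(1))\frac\omega kK^{3k}\,\sigma_h\big(\M(T_h)-c\,\Hs^m(E_{h,K})\big).
\]
The left-hand side tends to $\omega K^{3k}M/k$. Hence $\sigma_h\Hs^m(E_{h,K})\to0$, and \eqref{HK2} gives $\sigma_h|\{d_h<R+1,\ \pi_h\in E_{h,K}\}|\to0$.

\emph{Step 2: blow-up.} Suppose that \eqref{goal} fails. By Fubini's theorem, along a subsequence there are $\eta>0$ and sets $\Omega_h\subset\{d_h<R+1\}$ such that $\sigma_h|\Omega_h|\ge\eta$ and $\int_{B_1(z)}\Theta_h\ge\eta$ for all $z\in\Omega_h$. Again by Fubini's theorem,
\[
\sigma_h\int_{\Omega_h}\sum_{K\ge1}K^{-n-2}\|T_h\|(B_K(z))\,dz=O(1),\qquad\sigma_h\int_{\Omega_h}\tau_h(B_K(z))\,dz\to0\quad\text{for every }K .
\]
By Markov's inequality, Step~1 and a diagonal argument, we find $z_h\in\Omega_h$ and $K_h\to+\infty$ such that $\pi_h(z_h)\notin E_{h,K_h}$ and, for every $K$,
\[
\|T_h\|(B_K(z_h))=O(1),\qquad\tau_h(B_K(z_h))\to0 .
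\]
We translate so that $\pi_h(z_h)=0$. Along a subsequence, all limit points of the sets $E_h$ lie in an $m$-plane $\Pi$. By the compactness and constancy theorems, $T_h$ converges to $\Pi$ with some integer multiplicity $\vartheta$.

We claim that $\vartheta\ne0$. Otherwise $T_h=Z_h+\partial S_h$ in $B_2$, with $\M(Z_h)+\M(S_h)\to0$ (see \cite[Theorem~31.2]{Simon}). Comparing $T_h$ with $T_h-\partial(S_h\res B_t)$ for a suitable $t\in(1,2)$ gives $\|T_h\|(B_1)\to0$, against \eqref{dens}. It follows that $d_h\to d_\Pi$ locally uniformly.

By \eqref{HK2}, the functions $1/d_h$ are bounded in $L^{q'}_{\rm loc}$ for every $q'<k$, so they converge to $1/d_\Pi$ in $L^q_{\rm loc}$. Hence, along a subsequence, $v_h\rightharpoonup u$ in $W^{1,q}_{\rm loc}$ and $u_h\to u$ in $L^k_{\rm loc}$, with $|u|=1$. By convexity $f(\nabla u)\le d_\Pi^{-k}$, and by (J1) the current $\J u$ is $\Pi$ with multiplicity $\vartheta$.

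\emph{Step 3: the limit is a vortex.} Choose coordinates in which $\Pi=\{x''=0\}$. The map $u$ is locally Lipschitz outside $\Pi$. On almost every sphere $S=\{x'\}\times\partial B^k_t$, (J2) and \eqref{amgm} give
\[
\omega|\vartheta|\le\int_S|\det\nabla_Su|\le\int_S\Lambda(\nabla u)\le\int_Sf(\nabla u)^{\frac{k-1}k}\le\omega .
\]
So equality holds throughout. Thus, almost everywhere, $|x''|\nabla u$ is an isometry on the tangent space to $S$ and vanishes on its orthogonal complement. It follows that $u=\psi\circ u_\star$, where $\psi\colon\Sp^{k-1}\to\Sp^{k-1}$ is $1$-Lipschitz and onto. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry, so $e_\lambda(u)=\mathfrak e(d_\Pi)$. Therefore $\Theta_h\to0$ in $L^1_{\rm loc}$. Since $|z_h|<R+1$, this contradicts $z_h\in\Omega_h$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The main estimate (proof of Theorem~\ref{t:sharp})}\label{ss:main}

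Let $\E_s(u)<+\infty$. We apply Subsection~\ref{ss:weight} to $\Sigma=\J u$, choosing $\ell$ so that $a^{2/3}/2<\kappa\le a^{2/3}$, and we set
\[
F:=\F_1(\J u),\qquad X:=a\sum_{i\ge1}\rho_i^a\,\xi_i .
\]
By Lemma~\ref{l:fill}(i), Lemma~\ref{l:P} and the monotonicity of $\xi_i$,
\begin{equation}\label{rough}
F+X\le Ca\int_0^1\F_\ep(\J u)\,\ep^{a-1}d\ep\le C\E_s(u),\qquad\rho_i^a\,\xi_i\le CX .
\end{equation}
Fix an integer $i_0\ge1$ and a number $L\ge1$, and put $\delta:=2^{-i_0}$ and $\ep_0:=\delta/(2L)$. For $\ep\le\ep_0$, let $I=I(\ep)\ge i_0$ be the integer for which $L_\ep:=\rho_{I+1}/\ep\in[L,2L)$. We define
\[
G_\ep:=\sum_{i=i_0}^{I(\ep)}g_i,\qquad Y_\ep:=Y(\bar e_\ep,G_\ep)\ge0 .
\]

\begin{prop}\label{p:main}
There exists $a_0=a_0(n,\delta,L)>0$ such that, for $a\le a_0$,
\begin{multline*}
(1-a\mu)\,\E_s(u)\ge(1+a\log\delta)F+a^2\int_0^{\ep_0}\Big(\frac1\omega\int_{\R^n}Y_\ep-F\log L_\ep\Big)\ep^{a-1}d\ep\\
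+\frac X2+ca\sum_{i\ge i_0}\rho_i^aD_i-Ca\Big(i_0\delta+L^{-\frac2{k+2}}\Big)\E_s(u).
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{gi} we have $\ep\sup G_\ep\le3/L$ and $\int G_\ep^{k+2}\le C(L\ep)^{-2}M_I$. Also $M_I\le\F_\ep(\J u)\le CP(\ep)$. By H\"older's inequality, the two error terms in Lemma~\ref{l:fill}(iii) with $G=G_\ep$ are then at most $CL^{-2/(k+2)}P(\ep)$. We write
\[
\bar e_\ep=Y_\ep+\frac k{k-1}\,\bar e_\ep^{\frac{k-1}k}G_\ep-\frac1{k-1}\,G_\ep^k
\]
and use \eqref{bar1}, Lemma~\ref{l:fill}(iii) and \eqref{G1}. Since $M_i=F+\xi_i$ and $(I-i_0+1)\log2=\log(\delta/\ep)-\log L_\ep$, we obtain
\begin{multline*}
\frac1\omega\int\bar e_\ep\ge F\log\frac\delta\ep+\Big(\frac1\omega\int Y_\ep-F\log L_\ep\Big)\\
+\sum_{i=i_0}^{I(\ep)}(\xi_i\log2+cD_i-Cb_i)-CL^{-\frac2{k+2}}P(\ep).
\end{multline*}

We multiply by $a^2\ep^{a-1}$ and integrate over $(0,\ep_0)$. The left-hand side is estimated by \eqref{bar3}, and the last term by Lemma~\ref{l:P}. The first term gives
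\[
F\ep_0^a\big(1+a\log(\delta/\ep_0)\big)\ge F\big(1+a\log\delta-C_{\delta,L}\,a^2\big).
\]
The index $i$ appears in the sum exactly when $\ep\le\rho_i/(2L)$, so it receives the weight $a(2L)^{-a}\rho_i^a$. By monotonicity, $a\sum_{i\ge i_0}\rho_i^a\xi_i\ge\delta^aX$. The increments $\Delta_i$ telescope:
\[
a\sum_{i\ge1}\rho_i^a\Delta_i=(1-2^{-4\ell a})X\le4\ell aX .
\]
Together with the second bound in \eqref{rough}, this gives
\[
a\sum_{i\ge i_0}\rho_i^ab_i\le C(\kappa^2+a\,i_0\delta)F+C\Big(\kappa^2+a+\frac{a\ell^2}\kappa\Big)X .
\]
By the choice of $\kappa$ we have $\kappa^2=o(a)$ and $a\ell^2/\kappa\to0$. Since $\log2>1/2$, for small $a$ the total coefficient of $X$ is at least $1/2$. Since $F\le C\E_s(u)$, the errors of order $a^2$ and $\kappa^2$ are absorbed in $Ca\,i_0\delta\,\E_s(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $i_0=L=1$ in Proposition~\ref{p:main} and drop the nonnegative terms. Using $F\le C\E_s(u)$, we get $F\le(1+Ca)\E_s(u)$ for $a\le a_0$. For $a\ge a_0$ the same bound follows from \eqref{rough}, with a larger $C$. Hence $\F_1(\J u)\le e^{Ca}\E_s(u)$. We conclude by applying this to $u_r:=u(r\,\cdot)$, because
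\begin{equation}\label{scale}
\E_s(u)=r^{m+a}\E_s(u_r),\qquad\F_r(\J u)=r^m\F_1(\J u_r).\qedhere
\end{equation}
\end{proof}

\subsection{Lower bound (proof of Proposition~\ref{p:low})}

If $\Sigma$ is the dilation of $\Sigma'$ by the factor $r$, then $W(\Sigma)=r^m(W(\Sigma')+\M(\Sigma')\log r)$. By \eqref{scale} we may therefore assume that $r=1$. We use the notation of Subsection~\ref{ss:main} for the map $u_s$, omitting the dependence on $s$. Thus $F\to M:=\M(\Sigma)$.

We work along a sequence $s\to1^-$ on which $(\E_s(u_s)-F)/a$ converges, and we may assume that the limit is not $+\infty$. By Theorem~\ref{t:sharp}, the limit is at least $M\log c$, and $\E_s(u_s)\to M$. This settles the case $\Sigma=0$, so let $M>0$.

Fix $\delta=2^{-i_0}$ and $L\ge4$. We use the variable $t=\ep^a$, for which $dt=a\ep^{a-1}d\ep$ and $t_0:=\ep_0^a\to1$. Proposition~\ref{p:main} implies
\begin{equation}\label{apriori}
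X=O(a),\qquad\sum_{i\ge i_0}\rho_i^aD_i=O(1),\qquad\int_0^{t_0}\int_{\R^n}Y_\ep\,dx\,dt=O(1).
\end{equation}
By \eqref{rough} and \eqref{Si}, uniformly over the indices $i$ for which $\rho_i^a$ exceeds a given positive number,
\begin{equation}\label{unif}
\Delta_i\le\xi_i=O(a),\qquad M_i\to M,\qquad\M(T_i)\to M,\qquad\M(S_i)=O(a^{1/3}\rho_i).
\end{equation}
We call a choice of $\ep=\ep(s)$ \emph{good} if $\ep^a$ stays in a compact subset of $(0,1)$ and $\int Y_\ep=O(1)$. By \eqref{apriori}, good choices exist with $\ep^a$ in any given compact interval of positive length in $(0,1)$. They are exponentially small in $1/a$.

\medskip\noindent\emph{Step 1: the limit map and the energy far from $\Sigma$.} Let $\ep$ be good. By \eqref{bar1} and \eqref{young} we have $|\nabla v_\ep|\le C(G_\ep+Y_\ep^{1/k})$. By \eqref{gi} and \eqref{unif}, the maps $v_\ep$ are thus bounded in $W^{1,q}_{\rm loc}$ for every $q<k$. Moreover $\|u_s-v_\ep\|_{L^k}\to0$ by \eqref{point} and \eqref{crude}, and $\J v_\ep\to\Sigma$ by Lemma~\ref{l:fill}(ii). By (J1), a subsequence of $u_s$ converges in $L^k_{\rm loc}$ to some $u\in\mathfrak U(\Sigma)$. We fix this subsequence, so that $u$ does not depend on $\delta$, $L$ or $\ep$.

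By Lemma~\ref{l:comp} and \eqref{unif},
\[
|\{G_\ep>0\}\cap\{d_\Sigma>\delta\}|\le C\sum_{i=i_0}^{I(\ep)}\rho_i^{k-1}\big(\M(S_i)+\F(\J u_s-\Sigma)\big)\to0 .
\]
Hence $\one_{\{G_\ep=0\}}\nabla v_\ep\rightharpoonup\nabla u$ in $L^1_{\rm loc}(\{d_\Sigma>\delta\})$. Where $G_\ep=0$ we have $Y_\ep\ge f(\nabla v_\ep)$. By the convexity of $f$, every good $\ep$ satisfies
\begin{equation}\label{outer}
\liminf\int_{\{G_\ep=0\}}Y_\ep\ge\int_{\{d_\Sigma>\delta\}}f(\nabla u).
\end{equation}

\medskip\noindent\emph{Step 2: Lemma~\ref{l:rig} applies at almost every scale.} Let $q=k-1/2$ and $\tau\in(0,1)$. Choose a good $\ep_*$ with $\ep_*^a\in[\tau/4,\tau/2]$, and set $Z:=Y_{\ep_*}^{1/k}$. For every $\eta>0$ and $j\in\mathbb Z$, with $\ep=t^{1/a}$,
\begin{gather*}
\int_\tau^{t_0}\Big(\ep^{q-k}\int_{\{\ep Z>\eta\}}Z^q\Big)dt\le a\int_{\R^n}Z^q\int_{\eta/Z}^\infty\ep^{q-k-1}\,d\ep\,dx\le C_\eta\,a\int_{\R^n}Z^k\to0,\\
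\int_\tau^{t_0}D_{I(\ep)+j}\,dt\le C_j\,a\sum_{i\ge i_0}\rho_i^aD_i\to0,
\end{gather*}
where we read $D_i$ as $0$ for $i<i_0$. Passing to a subsequence, for almost every $t\in(\tau,1)$ both integrands tend to zero for all rational $\eta$ and all $j$. Fix such a $t$, and let $\ep=t^{1/a}$ and $I=I(\ep)$. Since $|\{d_I<K\ep\}|=O(\ep^k)$ and $\eta$ is arbitrary, for all $K$ and $j$ we have
\begin{equation}\label{typ}
\int_{\{d_I<K\ep\}}Z^q=o(\ep^{k-q}),\qquad D_{I+j}\to0 .
\end{equation}

We check the assumptions of Lemma~\ref{l:rig} for the currents $T_I$, the scales $\ep$, and the maps $u_s$ and $v_{\ep_*}$. We have $\ep/r_I\to0$ and $\ep_*/\ep\le2^{-1/a}$. So (a) follows from \eqref{point}, \eqref{crude}, Lemma~\ref{l:fill}(ii) and \eqref{unif}.

Let $i=I+j$, with $j$ fixed. By \eqref{unif} we have $\F(T_i-T_I)=o(\ep)$. By Lemma~\ref{l:comp}, the sets $\{d_i<\rho\}$ and $\{d_I<\rho\}$ differ in measure by $o(\ep^k)$, uniformly for $\rho\le\rho_i$. The function $\varphi_i(\rho):=\rho^{-1}\one_{[\rho_{i+1},\rho_i)}(\rho)$ has supremum and total variation $O(1/\ep)$. The layer cake formula thus gives
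\begin{equation}\label{match}
\int_{\R^n}|\varphi_i(d_i)-\varphi_i(d_I)|^{q'}=o(\ep^{k-q'})\qquad\text{for every }q'\ge1 .
\end{equation}
Taking $q'=k$ and using $D_i\to0$, we find $\liminf\int_{\{\rho_{i+1}\le d_I<\rho_i\}}d_I^{-k}\ge\omega M\log2$. We cover $(\ep/K,K\ep)$ with a bounded number of these dyadic intervals, and bound the contribution of the excess from above by \eqref{HK2}. This proves (b).

For (c), fix an integer $J\ge1$ and split the sum defining $G_{\ep_*}$ into three parts. By \eqref{gi}, the terms with $i<I-J$ add up to at most $C2^{-J}/\ep$. By \eqref{gi} and \eqref{unif}, the terms with $i>I+J$ have total $L^q$ norm $O((2^{-J}\ep)^{k/q-1})$, uniformly in $J$. For the remaining terms we use \eqref{match}, together with $\ep/R_i\to0$ and $\sum_i\varphi_i(d_I)\le1/d_I$. Letting $s\to1^-$ and then $J\to+\infty$, we obtain
\[
\int_{\{d_I<K\ep\}}(G_{\ep_*}-1/d_I)_+^q=o(\ep^{k-q}).
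\]
By \eqref{bar1} and \eqref{young},
\[
\big(f(\nabla v_{\ep_*})^{1/k}-1/d_I\big)_+\le\frac\eta{d_I}+2(G_{\ep_*}-1/d_I)_++C_\eta Z .
\]
Since $\int_{\{d_I<K\ep\}}d_I^{-q}=O(\ep^{k-q})$ and $\eta$ is arbitrary, (c) follows from \eqref{typ}.

\medskip\noindent\emph{Step 3: the energy of the core.} For $t$ as in Step~2, we claim that
\begin{equation}\label{eacht}
\liminf\Big(\frac1\omega\int_{\R^n}Y_\ep-F\log L_\ep\Big)\ge\frac1\omega\int_{\{d_\Sigma>\delta\}}f(\nabla u)+M\Big(\gamma-\mu-\frac CL\Big).
\end{equation}
Passing to a subsequence, we may assume that the left-hand side is a finite limit, so that $\ep$ is good, and that $L_\ep\to L'\in[L,2L]$. Let $\mathcal C:=\{d_I<\rho_{I+1}\}=\{d_I<L_\ep\ep\}$. By \eqref{bar2}, Lemma~\ref{l:rig}, Fatou's lemma and \eqref{core},
\[
\liminf\frac1\omega\int_{\mathcal C}\bar e_\ep\ge\frac M\omega\int_0^2\int_{B^k_{L'-2}}e_\lambda(u_\star)\,dx''\,d\nu(\lambda)\ge M\Big(\log L'+\gamma-\mu-\frac CL\Big).
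\]
By \eqref{G2} and \eqref{unif} we have $\int_{\mathcal C}G_\ep^k\le Cb_I\to0$. So the second inequality in \eqref{young} allows us to replace $\bar e_\ep$ with $Y_\ep$ in this estimate. Since $G_\ep>0$ on $\mathcal C$, we can add \eqref{outer}, and \eqref{eacht} follows.

\medskip\noindent\emph{Step 4: conclusion.} The quantity under the liminf in \eqref{eacht} is at least $-F\log(2L)$ for every $t\in(0,t_0)$. We apply Fatou's lemma in Proposition~\ref{p:main} and let $\tau\to0^+$. The terms containing $\mu$ cancel, and we obtain
\[
\lim\frac{\E_s(u_s)-F}a\ge\frac1\omega\int_{\{d_\Sigma>\delta\}}f(\nabla u)-M\log\frac1\delta+\gamma M-CM\Big(i_0\delta+L^{-\frac2{k+2}}\Big).
\]
As $L\to+\infty$ and $i_0\to+\infty$, the right-hand side tends to $\mathcal W(u)+\gamma M\ge W(\Sigma)$.\qed

\subsection{Upper bound (proof of Proposition~\ref{p:up})}

We may assume that $M:=\M(\Sigma)>0$. Let $d:=d_\Sigma$, and let $u\in\mathfrak U(\Sigma)$ satisfy $\mathcal W(u)<+\infty$.

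We first make $u$ constant near infinity. Take $R$ with $\spt\Sigma\subset B_R$, and solve
\[
\psi'=(\psi/R)^{\frac{n-1}{k-1}},\qquad\psi(R)=R .
\]
Since $n>k$, the solution blows up at some $R'\le CR$. The map $\Psi(x):=\psi(|x|)x/|x|$ is a diffeomorphism from $\{R\le|x|<R'\}$ onto $\{|x|\ge R\}$. As $\psi/|x|\le\psi'$, the operator norm of its differential is $\psi'$, and $(\psi')^k/\det\nabla\Psi=(|x|/R)^{n-1}\le C$. Hence
\[
\int_{\{R<|x|<R'\}}|\nabla(u\circ\Psi)|^k\le C\int_{\{|x|>R\}}|\nabla u|^k,
\]
which tends to zero as $R\to+\infty$. The trace of $u\circ\Psi$ on $\partial B_{R'}$ is given by the limit of $u(\rho\,\cdot)$ in $L^k(\Sp^{n-1})$ as $\rho\to+\infty$. This limit is constant, because $\int_R^\infty\rho^{n-1-k}\|\nabla_\theta u(\rho\,\cdot)\|_{L^k(\Sp^{n-1})}^k\,d\rho<+\infty$. We replace $u$ by $u\circ\Psi$ in the annulus, and by that constant outside $B_{R'}$. By (J2) the Jacobian does not change, and $\mathcal W(u)$ changes by an arbitrarily small amount. So we may assume that $u$ is constant outside a ball. In particular $\int e_\ep(u)=O(\ep^{-k})$ for all $\ep>0$.

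We now apply Lemma~\ref{l:rig} with $T_h=\Sigma$, $u_h=v_h=u$ and any sequence $\ep\to0$. Assumption (a) is trivial, and (b) is contained in \eqref{Wfin}. Assumption (c) follows from \eqref{young} and \eqref{Wfin}, since $\int_{\{d<K\ep\}}d^{-q}=O(\ep^{k-q})$ and, by H\"older's inequality, $\int_{\{d<K\ep\}}Y(f(\nabla u),1/d)^{q/k}=o(\ep^{k-q})$. Using Jensen's inequality along segments outside the tube, for every $L\ge2$ we get
\begin{align*}
\frac1\omega\int_{\R^n}e_\ep(u)&\le\frac1\omega\int_{\{d<L\ep\}}e_\ep(u)+\frac1\omega\int_{\{d>(L-1)\ep\}}f(\nabla u)\\
&\le M\Big(\log L+\gamma+\frac CL\Big)+M\log\frac1{(L-1)\ep}+\mathcal W(u)+o(1).
\end{align*}
As $L$ is arbitrary, $\omega^{-1}\int e_\ep(u)\le M\log(1/\ep)+\gamma M+\mathcal W(u)+o(1)$ as $\ep\to0$. We insert this in \eqref{polar}. Since $a^2\int_0^1\ep^{a-1}\log(1/\ep)\,d\ep=1$ and $a^2\int_0^1\ep^{a-1}d\ep=a$, we find
\begin{equation}\label{upfinal}
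\E_s(u)\le M+a\big(\gamma M+\mathcal W(u)\big)+o(a).
\end{equation}
Taking the infimum over $u$ concludes the proof.\qed

\subsection{The $\Gamma$-limits}

By a \emph{regular level set} we mean the oriented manifold $\Gamma=\Xi^{-1}(0)$, where $\Xi\in C^\infty(\R^n;\R^k)$ is a nonzero constant outside a compact set and $0$ is a regular value.

\begin{lemma}\label{l:level}
Every regular level set $\Gamma$ has $W(\Gamma)<+\infty$. Moreover, for every $\Sigma\in\B$ with finite mass there are regular level sets $\Gamma_j$ with $\F(\Gamma_j-\Sigma)\to0$ and $\limsup_j\M(\Gamma_j)\le\M(\Sigma)$.
\end{lemma}

\begin{proof}
We multiply $\Xi$ by a smooth field of positive definite matrices that equals $(\nabla\Xi\,\nabla\Xi^T)^{-1/2}$ on $\Gamma$ and the identity far from $\Gamma$. After this, $\nabla\Xi$ has orthonormal rows on $\Gamma$. Then $u:=\Xi/|\Xi|$ belongs to $\mathfrak U(\Gamma)$ and satisfies $f(\nabla u)=d_\Gamma^{-k}(1+O(d_\Gamma))$ near $\Gamma$. So $\mathcal W(u)<+\infty$. We note that this map is smooth outside $\Gamma$ and satisfies \eqref{upfinal}.

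Now let $\Sigma=\partial S$. Restricting $S$ to suitable large balls and using polyhedral approximation \cite[4.2.21]{Federer}, we may assume that $S$ is a finite simplicial chain. We may also assume that $\Sigma$ has unit multiplicity. Indeed, a face of multiplicity $d$ can be replaced by $d$ cones over its boundary, with generic vertices close to its barycenter.

In this situation, Alberti, Baldo and Orlandi \cite[Theorem~9.6]{ABO05} (see also \cite[Section~5]{ABO03}) construct a finite union $\mathcal K$ of $(m-1)$-simplices, containing the boundaries of the faces of $\Sigma$, and a map $u\in\mathfrak U(\Sigma)$ with the following properties. It is constant outside a compact set and locally Lipschitz outside $\spt\Sigma\cup\mathcal K$, with $|\nabla u|=O(1/\dist(\cdot,\spt\Sigma\cup\mathcal K))$. For some $\eta>0$ and each face $\sigma$, it coincides with the vortex around $\sigma$ on $\{\dist(\cdot,\sigma)<\eta\dist(\cdot,\mathcal K)\}$.

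Since $\nabla u\in L^{k-1/4}$, we have $\int e_\ep(u)=O(\min\{\ep^{-1/4},\ep^{-k}\})$, and so $\E_{1/2}(u)<+\infty$. Consider the regular level sets $T_{\ep,y}=\{v_\ep=y\}$, for almost every $|y|<1/2$. They lie within distance $O(\ep)$ of $\spt\Sigma\cup\mathcal K$. Near each face, and outside an $O(\ep)$-neighborhood of $\mathcal K$, the map $v_\ep$ is the gradient of the strictly convex function $|x''|*\phi_\ep$ of the normal variables. There $T_{\ep,y}$ is contained in one translate of the face. The neighborhood of $\mathcal K$ has volume $O(\ep^{k+1})$ and $|\nabla v_\ep|\le C/\ep$, so by the coarea formula it contains mass $O(\ep)$ on average over $y$. By \eqref{levels} and \eqref{decomp}, also $\F(T_{\ep,y}-\Sigma)\to0$ on average over $y$. A suitable choice of $y=y(\ep)$ gives the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
If $\F(\Sigma_s-\Sigma)\to0$, then \eqref{sharp} gives $\liminf\Ms(\Sigma_s)\ge\F_r(\Sigma)$ for every $r$, and we let $r\to0^+$. The limsup inequality follows from Lemma~\ref{l:level}, Proposition~\ref{p:up} and a diagonal argument.

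If $\Ms(\Sigma_s)$ is bounded, then \eqref{sharp} with $r=a$ gives $\Sigma_s=T_s+\partial S_s$, with $\M(T_s)=O(1)$ and $\M(S_s)=O(a)$. By the compactness theorem, a subsequence of $T_s$ converges to a rectifiable cycle of finite mass, which belongs to $\B$ by the isoperimetric inequality. If the supports of $\Sigma_s$ lie in a fixed ball, we first push the decomposition forward by the projection onto a larger ball. Then the cycles $T_s$ also have uniformly bounded supports, and their convergence holds in $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
If $\Sigma$ is $r$-minimal, we apply Propositions~\ref{p:low} and~\ref{p:up}, with a constant recovery sequence. Otherwise, whenever $\F(\Sigma_s-\Sigma)\to0$, Theorem~\ref{t:first} gives $\liminf(\Ms-\F_r)(\Sigma_s)\ge\M(\Sigma)-\F_r(\Sigma)>0$. So the quotient diverges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dev}]
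Choose $r$ so that $\Phi$ is $1/r$-Lipschitz. If $\Sigma=T+\partial S$, then $\M(T)+\M(S)/r+\Phi(\Sigma)\ge\M(T)+\Phi(T)\ge m_0$. Thus $\F_r+\Phi\ge m_0$. It follows that the minimizers of $\M+\Phi$ are $r$-minimal, and that $\Ms+\Phi-m_0\ge\Ms-\F_r$. At a minimizer, the two inequalities of $\Gamma$-convergence are then given by Propositions~\ref{p:low} and~\ref{p:up}. At any other point the $\Gamma$-limit is $+\infty$ by Theorem~\ref{t:first}. The last assertion is the convergence of minimizers under $\Gamma$-convergence, applied at both orders.
\end{proof}

\appendix
\section{Appendix: the core energy in codimension two}

\begin{lemma}
If $k=2$, then $\gamma=\log4+\frac12\big(\psi(n/2+1)-\psi(2)\big)$, where $\psi$ is the digamma function.
\end{lemma}

\begin{proof}
For $h\in\R^2\setminus\{0\}$ we use elliptic coordinates $(\xi,\varphi)$ in $\R^2$ with foci $0$ and $-h$. The distances from the foci are $r_\pm=\frac{|h|}2(\cosh\xi\pm\cos\varphi)$, and the area element is $r_+r_-\,d\xi\,d\varphi$. By the law of cosines, $|u_\star(x+h)-u_\star(x)|^2=|h|^2\sin^2\varphi/(r_+r_-)$. Hence, uniformly for $|h|\le1$,
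\[
\int_{B_R^2}|u_\star(x+h)-u_\star(x)|^2\,dx=\pi|h|^2\log\frac{4R}{|h|}+o(1)\qquad\text{as }R\to+\infty .
\]
We take as $h$ the component $\theta''$ of $\theta\in\Sp^{n-1}$ and obtain $\gamma=\frac n2\fint_{\Sp^{n-1}}|\theta''|^2\log(4/|\theta''|)\,d\theta$. The variable $|\theta''|^2$ has the Beta distribution with parameters $1$ and $n/2-1$. Its mean is $2/n$, and the mean of $|\theta''|^2\log|\theta''|^2$ is $\frac2n(\psi(2)-\psi(n/2+1))$.
\end{proof}

\end{document}
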